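\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\K}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact energy and uniform-in-time accuracy of the relaxed generalized SAV approach for dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relaxed generalized scalar auxiliary variable (R-GSAV) schemes of Zhang and Shen dissipate a modified energy. In their computations it agrees with the original energy at nearly every step, but this was not proved. We prove it for the schemes of orders $k=1,\dots,6$ and for a class of parabolic dissipative systems that need not be gradient flows. If the step is below a threshold independent of the final time, the two energies coincide forever, and the original energy decreases at the correct rate up to an arbitrarily small relative error. The class contains the Allen--Cahn and Cahn--Hilliard equations and the periodic two-dimensional Cahn--Hilliard--Navier--Stokes system. For solutions tending to a normally stable equilibrium we also prove an error estimate of order $k$ that is uniform in time, and we show that such an estimate fails without relaxation. Counterexamples show that the two energies can differ if either the step restriction or the nondegeneracy of the dissipation is dropped.
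\end{abstract}

\section{Introduction}

A time discretization of a dissipative system should dissipate the energy of that system. For first-order schemes and gradient flows, this can be achieved by convex splitting \cite{Eyre} or stabilization \cite{SY}. Other approaches include:
(i) the scalar auxiliary variable (SAV) approach \cite{SXY}, which is linear but controls a modified energy (see \cite{CWZ} for a variant that controls the original one);
(ii) the Lagrange multiplier approach \cite{CLS}, which controls the original energy but involves a nonlinear scalar equation;
(iii) multiplier techniques for implicit-explicit (IMEX) multistep schemes, which now give modified energies for BDF6 and beyond, for gradient flows with Lipschitz nonlinearity \cite{QWWX};
(iv) the generalized SAV (GSAV) approach \cite{HSY,HS}, which needs neither a gradient structure nor more than one linear solve per step.

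The last approach applies to a system with an energy law,
\begin{equation}\label{pde}
\phi_t+A\phi+g(\phi)=0,\qquad \frac{d}{dt}E(\phi)=-\K(\phi),
\end{equation}
and computes a nonincreasing sequence $R^n$ that stands in for $E(\phi^n)$. Following an idea of Jiang, Zhang and Zhao \cite{JZZ}, Zhang and Shen \cite{ZS} added a relaxation step that moves $R^n$ toward $E(\phi^n)$. Their Theorem 3.1 gives $R^n\le R^{n-1}$ and $R^n\le E(\phi^n)$ for every step size. The relaxation has four cases. In the first three, $R^n=E(\phi^n)$ and the original energy does not increase. The fourth was almost absent from their experiments, but they could not exclude it \cite[Remark 3.1]{ZS}. The energy-optimal formulation of Liu, Zhang and Li \cite{LZL} leaves the same alternative open. The error estimates in these papers concern Allen--Cahn and Cahn--Hilliard type equations on a bounded time interval. They have the same form as the estimates without relaxation \cite{HS}, so they do not show what relaxation gains.

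Our purpose is to settle both points, without changing the R-GSAV schemes. For $1\le k\le6$ and time step $\tau$, we obtain the following.
\begin{itemize}
\item For parabolic systems with nondegenerate dissipation and an a priori bound, the fourth case never occurs when $\tau$ is small. More precisely, $R^n=E(\phi^n)$ and
\[
E(\phi^n)-E(\phi^{n-1})=-(1+o(1))\,\tau\K(\phi^n)\qquad(\tau\to0),
\]
uniformly for all $n\ge k$. Every limit point of $\phi^n$ is an exact steady state. No gradient structure is needed, and the equilibria may be unstable, degenerate or nonisolated (Theorem \ref{main}).
\item If the solution tends to a normally stable equilibrium, the error is at most $C\tau^k$ for all $n$ (Theorem \ref{error}). Without relaxation, the error constant for the Cahn--Hilliard equation with nonzero mean grows at least linearly in time when $2\le k\le5$.
\item The identity $R^n=E(\phi^n)$ cannot be made unconditional. It can also fail for every small step if one assumes only that $\K>0$ away from equilibria.
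\end{itemize}
The threshold for $\tau$ comes from a compactness argument and is not explicit. It depends on the initial datum, which is unavoidable for $k\ge2$.

The difficulty is that $\K(\phi^n)\to0$. An absolute error bound therefore cannot determine the sign of an energy increment, and we need consistency relative to the current speed of the solution. This requires excluding decay faster than every exponential. Such results are classical when the linearization is self-adjoint; see \cite{AN,GGH}. Without a gradient structure it is not self-adjoint in general. We prove the required statement in Lemma \ref{decay} by adapting to a nonlinear equation the Laplace transform and Phragm\'en--Lindel\"of arguments behind \cite{AN} and Keldysh's completeness theorem. The invariant cone technique of stable manifold theory then transfers it to the scheme.

Section 2 recalls the schemes and the linear theory. Section 3 proves the energy law, and Section 4 the error estimate. Section 5 verifies the hypotheses for phase-field and fluid models. Section 6 contains the counterexamples.

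\section{A brief review of the GSAV and R-GSAV approaches}

\subsection{The dissipative systems}
Let $X$ be a real Hilbert space with norm $\|\cdot\|$, and let $A\ge0$ be self-adjoint. Put
\[
\Lambda=I+A,\qquad \|w\|_s=\|\Lambda^sw\|,\qquad V=D(\Lambda^{1/2}),\qquad f(\psi)=-A\psi-g(\psi).
\]
The norms of $V$ and of its dual $V'$ are $\|\cdot\|_{\pm1/2}$. An equilibrium is a zero of $f$. We assume the following.
\begin{itemize}
\item[(H1)] $\Lambda^{-1}$ is compact, and the eigenvalues of $\Lambda$ satisfy $\sum\lambda_j^{-p/2}<\infty$ for some integer $p\ge2$. The map $g:V\to X$ is $C^1$, and $g'$ is Lipschitz on bounded sets.
\item[(H2)] $E\in C^1(V)$, $E\ge1$, and $E'(\psi)w=(\nabla E(\psi),w)$, where $\nabla E:V\to X$ is Lipschitz on bounded sets. Thus $\K(\psi)=-(\nabla E(\psi),f(\psi))$ for $\psi\in D(A)$.
\item[(H3)] There are a continuous norm $|\cdot|_*$ on $X$ and an orthogonal projection $\Pi$ onto a subspace of $\ker A$, with $\Pi g=0$, such that on each bounded subset of $D(A)$
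\[
\K(\psi)\ge c\,|f(\psi)|_*\big(|f(\psi)|_*+\|(I-\Pi)\nabla E(\psi)\|\big)\quad\text{for some }c>0.
\]
\end{itemize}
The projection $\Pi$, which may be zero, accounts for conserved quantities such as mass. Hypothesis (H3) is a form of the angle condition for gradient-like systems \cite{HJ}.

Throughout, $\phi^0\in D(A)$ is not an equilibrium, and $\phi$ is the solution of \eqref{pde} with $\phi(0)=\phi^0$. On its interval of existence, $\phi$ is continuous in $D(A)$ and $C^1$ in $X$.

\subsection{The schemes}
Fix $1\le k\le6$, and let $t_n=n\tau$. Write
\[
\delta(z)=\sum_{j=1}^k\frac{(1-z)^j}{j}=\sum_{i=0}^k\delta_iz^i=(1-z)\beta(z),\qquad \beta(z)=\sum_{i=0}^{k-1}\beta_iz^i,\qquad\beta(1)=1.
\]
The BDF difference and the extrapolation are
\[
Dw^n=\frac1\tau\sum_{i=0}^k\delta_iw^{n-i},\qquad \hat w^n=\sum_{i=1}^k(-1)^{i+1}\binom ki w^{n-i}.
\]
Note that $w^n-\hat w^n$ is the $k$th backward difference of $w^n$. For $n\ge k$ the R-GSAV/BDF$k$ scheme has two steps, in which $u^n$ is the intermediate value called $\bar\phi^n$ in \cite{ZS}.

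\textbf{Step 1.} Compute $u^n$, $\tilde R^n$ and $\phi^n$ from
\begin{align}
&\frac1\tau\Big(\delta_0u^n+\sum_{i=1}^k\delta_i\phi^{n-i}\Big)+Au^n+g(\hat u^n)=0,\label{s1}\\
&\tilde R^n-R^{n-1}=-\tau\xi^n\K(u^n),\qquad \xi^n=\frac{\tilde R^n}{E(u^n)}=\frac{R^{n-1}}{E(u^n)+\tau\K(u^n)},\label{s2}\\
&\phi^n=(1-\theta^n)u^n,\qquad\theta^n=(1-\xi^n)^{k+1}.\label{s3}
\end{align}

\textbf{Step 2.} Set $R^n=\zeta^n\tilde R^n+(1-\zeta^n)E(\phi^n)$, where $\zeta^n$ is the least number in $[0,1]$ for which $R^n\le R^{n-1}$.

This is the choice made in \cite[Theorem 3.1]{ZS}. Cases 1--3 there amount to $E(\phi^n)\le R^{n-1}$ and give $\zeta^n=0$, while Case 4 gives $R^n=R^{n-1}$. Hence
\begin{equation}\label{min}
R^n=\min\{R^{n-1},E(\phi^n)\},
\end{equation}
which is also the update of \cite{LZL}. The unrelaxed GSAV scheme takes $R^n=\tilde R^n$.

For $0\le j<k$ we take $u^j=\phi^j$, $\theta^j=0$ and $R^j=E(\phi^j)$, and we assume
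\begin{equation}\label{start}
\Pi\phi^j=\Pi\phi^0,\qquad \|\phi^j-\phi^0\|_1+\Big\|\frac{\phi^j-\phi^{j-1}}\tau-f(\phi^0)\Big\|\to0\quad(\tau\to0),\qquad1\le j<k.
\end{equation}
The exact values $\phi^j=\phi(t_j)$ used in \cite{ZS} satisfy \eqref{start}.

\subsection{The underlying linear schemes}
Let $\tau\le1$. We use two standard properties of BDF$k$ for $k\le6$; see \cite[Chapter 10]{Thomee}.

First, $\beta$ has no zero in $|z|\le1$. Fix $\rho\in(0,1)$ such that the Taylor coefficients of $1/\beta$ are $O(\rho^{3n})$. If $\sum_i\beta_iy^{n-i}=b^n$ for $n>m$, then in any norm
\begin{equation}\label{invert}
\|y^n\|\le C\rho^{3(n-m)}\sum_{j=m-k+2}^m\|y^j\|+C\sum_{j=m+1}^n\rho^{3(n-j)}\|b^j\|.
\end{equation}

Second, the coefficients of $(\delta(z)+x)^{-1}=\sum\kappa_n(x)z^n$ satisfy $|\kappa_n(x)|\le C(1+x)^{-1}e^{-cn\min(x,1)}$ for $x\ge0$. Consequently, for $t_n\le T$ and $0\le s\le1$,
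\begin{equation}\label{kernel}
\|\Lambda^s\kappa_n(\tau A)\|\le C_Tt_{n+1}^{-s},\qquad \sup_{\lambda\ge0}\ \tau\sum_{t_j\le T}(1+\lambda)\kappa_j(\tau\lambda)^2\le C_T.
\end{equation}
If $Dw^n+Aw^n=F^n$ for $n>m$, then
\begin{equation}\label{duh}
w^n=\tau\sum_{j=m+1}^n\kappa_{n-j}(\tau A)F^j-\sum_{j=m+1}^{\min(n,m+k)}\kappa_{n-j}(\tau A)\sum_{i=j-m}^k\delta_iw^{j-i}.
\end{equation}
We write $\tn w=\|w\|+\tau^{1/2}\|w\|_V$.

\begin{lem}\label{linear}
Suppose that $Dw^n+Aw^n+G_n\hat w^n=F^n$ and $\|G_n\|_{V\to X}\le M$ for $m<n\le n_1$. For $t_{n-m}\le T$ and $0\le s\le3/4$ we have, with $C=C(M,T)$,
\begin{align}
\|w^n\|_s&\le Ct_{n-m}^{-s}\Big(\max_{m-k<j\le m}\tn{w^j}+\max_{m<j\le n}\|F^j\|\Big),\label{smooth}\\
\|w^n\|_V^2&\le C\Big(\max_{m-k<j\le m}\|w^j\|_V^2+\tau\sum_{j=m+1}^n\|F^j\|^2\Big).\label{stable}
\end{align}
Now let $\tau\to0$ along a sequence, with $m,n_1$ depending on $\tau$ and $t_{n_1-m}$ converging in $(0,\infty]$. Assume that the starting values are bounded in $\tn\cdot$, and that $F^n\to0$ and $G_n\to G(t)$ in norm whenever $t_{n-m}\to t<\infty$, with $G$ continuous. Then, along a subsequence, $w^n\to w(t)$ in $V$ whenever $t_{n-m}\to t\in(0,\infty)$. The limit is continuous in $V$ and solves $w'+Aw+G(t)w=0$ for $t>0$.
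\end{lem}

\begin{proof}
Let $a$ be the bracket in \eqref{smooth}. By \eqref{kernel} and \eqref{duh},
\[
\|w^n\|_s\le Ct_{n-m}^{-s}a+C\tau\sum_{j=m+1}^{n-1}t_{n-j}^{-s}\|w^j\|_V.
\]
For $s=1/2$, one iteration makes the kernel bounded, and Gronwall's lemma gives \eqref{smooth}. Substituting this case back gives the others. For \eqref{stable}, apply the Cauchy--Schwarz inequality to \eqref{duh} in each eigenspace of $A$, then the second bound in \eqref{kernel}, and then Gronwall's lemma.

In the last assertion, the equation and \eqref{smooth} give $\|Dw^n\|_{V'}\le Ct_{n-m}^{-1/2}$ on bounded intervals. By \eqref{invert},
\[
\tau^{-1}\|w^n-w^{n-1}\|_{V'}\le Ct_{n-m}^{-1/2}+C\tau^{-1}\rho^{3(n-m)}.
\]
On compact subsets of $\{t>0\}$, the piecewise linear interpolants are thus bounded in $D(\Lambda^{3/4})$ and uniformly Lipschitz in $V'$. The Arzel\`a--Ascoli theorem gives a locally uniform limit in $V$, and the equation passes to the limit in distributions.
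\end{proof}

We also use forward and backward uniqueness \cite{BT}: a solution of $w'+Aw+G(t)w=0$ on an interval, with $G(t):V\to X$ locally bounded, vanishes either everywhere or nowhere.

\section{The original energy law of the R-GSAV approach}

\begin{thm}\label{main}
Let $1\le k\le6$, and assume \textup{(H1)--(H3)} and \eqref{start}. For every $M>0$ and $\varepsilon\in(0,1)$ there is $\tau_0>0$ with the following property. If $\tau\le\tau_0$, $n\ge k$ and $\|u^j\|_V\le M$ for all $j<n$, then $\K(\phi^n)>0$ and
\begin{equation}\label{law}
\zeta^n=0,\qquad R^n=E(\phi^n),\qquad \big|E(\phi^n)-E(\phi^{n-1})+\tau\K(\phi^n)\big|\le\varepsilon\tau\K(\phi^n).
\end{equation}
For small $\tau$ the bound on $u^j$ holds automatically, with $M$ independent of $\tau$, in each of the following cases.
\begin{enumerate}
\item If $\phi$ exists on $[0,T]$, it holds for $t_j\le T$.
\item It holds for all $j$ under the following a priori bound for \eqref{pde}:
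\begin{itemize}
\item[\textup{(B)}] $\phi$ exists on $[0,1]$, and there is $M_0$ such that every solution $\psi\in C([0,1];V)$ with $E(\psi(0))\le E(\phi^0)$ satisfies $\|\psi(1)\|_V\le M_0$.
\end{itemize}
\end{enumerate}
In the second case \eqref{law} holds for every $n\ge k$, the sequence $(\phi^n)$ is precompact in $V$, and all its limit points are equilibria of \eqref{pde}.
\end{thm}

The proof relies on a unique continuation property at $t=\infty$.

\begin{lem}\label{decay}
Let $A$ be as in \textup{(H1)}, let $B:V\to X$ be bounded, and put $L=A+B$. Suppose that $y\in C([0,\infty);V)$ solves $y'+Ly=h$ with $\|h(t)\|\le C\|y(t)\|_V^2$. If $e^{\sigma t}\|y(t)\|_V$ is bounded for every $\sigma$, then $y(t)=0$ for all large $t$.
\end{lem}

\begin{proof}
We complexify $X$ and first record two resolvent bounds. The spectral theorem gives
\[
\|(A-z)^{-1}\|_{X\to V}\le(1+|\Re z|)^{1/2}|\Im z|^{-1}+|\Im z|^{-1/2}.
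\]
By a Neumann series, there is $b>0$ such that
\begin{equation}\label{res1}
\|(L-z)^{-1}\|_{X\to V}\le C\qquad\text{if }|\Im z|\ge b(1+|\Re z|)^{1/2}.
\end{equation}
Next, $L-z=(I+Q(z))\Lambda$, where $Q(z)=(B-1-z)\Lambda^{-1}$ has Schatten $p$-norm at most $C(1+|z|)$. The regularized determinant $\mathcal D(z)=\det_p(I+Q(z))$ is entire and vanishes only at eigenvalues of $L$. Carleman's inequalities \cite[Section XI.9]{DS} give
\[
|\mathcal D(z)|+\|\mathcal D(z)(I+Q(z))^{-1}\|\le e^{C(1+|z|)^p}.
\]
By the minimum modulus theorem \cite[Chapter I]{Levin}, a nonzero entire function of this growth satisfies, for every large $r$, $|\mathcal D|\ge e^{-Cr^p}$ on some circle with radius in $[r,1.1r]$. Thus
\begin{equation}\label{res2}
\|(L-z)^{-1}\|_{X\to V}\le e^{Cr^p}\qquad\text{on some circle }|z|=r'\in[r,1.1r].
\end{equation}

Suppose that the conclusion is false, and define
\[
N(\sigma)=\log\sup_{t\ge0}e^{\sigma t}\|y(t)\|_V,\qquad N_1(\sigma)=2N\big((\sigma+1)/2\big).
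\]
Then $N$ is finite and nondecreasing, and $N(\sigma)/\sigma\to\infty$. From now on $\sigma$ is large. Let $\chi$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. The function $\tilde h=\chi h+\chi'y$ satisfies $e^{\sigma t}\|\tilde h(t)\|\le Ce^{-t}e^{N_1(\sigma)}$. The entire functions
\[
Y(z)=\int_0^\infty e^{zt}\chi y\,dt,\qquad H(z)=\int_0^\infty e^{zt}\tilde h\,dt
\]
satisfy $(L-z)Y=H$, and $\|H(z)\|\le Ce^{N_1(\sigma)}$ for $\Re z\le\sigma$.

Let $Z(\sigma)$ be the maximum of $\|Y(\sigma+is)\|_V$ over $|s|\le2b\sqrt\sigma$. Plancherel's theorem and \eqref{res1} give
\[
\|e^{\sigma t}\chi y\|_{L^2(0,\infty;V)}\le C\sigma^{1/4}Z(\sigma)+Ce^{N_1(\sigma)}.
\]
Since $\|y'+Ay\|\le C\|y\|_V$, we have $\|y(t)\|_V\le C\|y(t')\|_V$ for $t'\le t\le t'+1$. Average this over $t'\in[t-1/\sigma,t]$ when $t\ge2$, and use $N_1(\sigma)\ge2\sigma$ when $t\le2$. The result is
\begin{equation}\label{NZ}
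N(\sigma)\le\max\{\log Z(\sigma),N_1(\sigma)\}+C\log\sigma.
\end{equation}

The maximum principle and \eqref{res2} give $\log Z(\sigma)\le N_1(1.2\sigma)+C\sigma^p$. Hence $N(\sigma)\le2N(2\sigma/3)+C\sigma^p$. As $2(2/3)^p<1$, iteration yields $N(\sigma)\le C\sigma^p$. In particular, $\log\|Y(z)\|_V\le C\sigma^p$ for $\Re z\le2\sigma$.

We now improve the bound on $Z$. Consider the rectangle of points $z=x+is$ with $|x-\sigma|\le\sigma^{3/4}$ and $|s|\le2b\sqrt\sigma$. On its boundary,
\[
\log\|Y(z)\|_V\le N_1(\sigma+\sigma^{3/4})+C+\cosh\Big(\frac{x-\sigma}{2b\sqrt\sigma}\Big)\cos\Big(\frac{s}{2b\sqrt\sigma}\Big).
\]
On the horizontal sides this follows from \eqref{res1}. On the vertical sides the last term exceeds every power of $\sigma$. The left side is subharmonic and the right side is harmonic, so the inequality holds inside. Taking $x=\sigma$ and using \eqref{NZ}, we get
\[
N(\sigma)\le2N(\sigma')+C\log\sigma,\qquad\sigma'=\tfrac12(\sigma+\sigma^{3/4}+1)\in[\sigma/2,2\sigma/3].
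\]
Thus $q(\sigma)=1+N(\sigma)/\sigma$ satisfies $q(\sigma)\le(1+C\sigma^{-1/4})q(\sigma')$. Under iteration the arguments decrease geometrically, so the product of these factors is bounded. Hence $q$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $M>\|\phi^0\|_V$. Constants may depend on $M$ and $\phi^0$, but not on $n$ or on the small step $\tau$. Put $\ell=\lfloor1/\tau\rfloor$ and
\[
v^n=\frac{u^n-u^{n-1}}\tau,\qquad W_n=\max_{1\le j\le n}\rho^{n-j}\tn{v^j},\qquad W_0=0,
\]
so that $W_j\le\rho^{j-n}W_n$ for $j\le n$. By \eqref{s1} and \eqref{start},
\[
(\beta_0+\tau A)v^k=-Au^{k-1}-g(\hat u^k)-\sum_{i\ge1}\beta_iv^{k-i}\to\beta_0f(\phi^0).
\]
Together with \eqref{start}, this gives $v^j\to f(\phi^0)$ and $\tau Av^j\to0$ in $X$ for $1\le j\le k$. Hence $W_k\to\|f(\phi^0)\|>0$, and $W_n>0$ for all $n\ge k$.

Call $n\ge k$ \emph{admissible} if
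\begin{equation}\label{adm}
\|u^j\|_V\le M,\quad R^j=E(\phi^j),\quad W_j\le\tau^{-1/4},\quad|\theta^j|\le\tau^{5/2}W_j^2\qquad(k\le j<n).
\end{equation}
We will show that, for small $\tau$, every admissible $n$ satisfies \eqref{law} and the last two conditions in \eqref{adm} with $j=n$. The first assertion then follows by induction. Steps 1--3 use (H3) only through $\K\ge0$.

\medskip\noindent\textbf{Step 1: bounds for the increments and the correction.}
Let $n$ be admissible. Equation \eqref{s1} reads
\begin{equation}\label{ueq}
Du^n+Au^n+g(\hat u^n)=r^n:=\frac1\tau\sum_{i=1}^k\delta_i\theta^{n-i}u^{n-i},\qquad\|r^n\|\le C\tau^{3/2}W_{n-1}^2.
\end{equation}
For $n>k$, subtracting consecutive equations gives
\begin{equation}\label{veq}
Dv^n+Av^n+G_n\hat v^n=F^n,\qquad G_n=\int_0^1g'\big(s\hat u^n+(1-s)\hat u^{n-1}\big)\,ds,
\end{equation}
where $F^n=(r^n-r^{n-1})/\tau$ satisfies $\|F^n\|\le C\tau^{1/4}W_{n-1}$. Apply \eqref{smooth} and absorb this forcing. For each $T$ and small $\tau$ we obtain
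\begin{equation}\label{growth}
W_n\le C_TW_m,\qquad\|v^n\|_V\le C_Tt_{n-m}^{-1/2}W_m\qquad(k\le m<n,\ t_{n-m}\le T).
\end{equation}
In particular, $\|u^n\|_V\le M+\tau^{1/2}W_n\le M+1$. Then \eqref{ueq} bounds $Du^j=\sum\beta_iv^{j-i}$ in $V'$ for $k\le j\le n$, and \eqref{invert} gives $\|v^j\|_{V'}\le C$.

If $m=n-\ell\ge k$ and $t_{j-m}\ge1/2$, it follows that $\|v^j\|^2\le\|v^j\|_{V'}\|v^j\|_V\le CW_m$ and $\tau^{1/2}\|v^j\|_V\le C\tau^{1/2}W_m$. Earlier indices enter $W_n$ with weights that tend to zero with $\tau$. Hence $W_n\le CW_m^{1/2}+W_m/4\le C+W_m/2$. Iterating, and using \eqref{ueq} once more, we find
\begin{equation}\label{bounds}
W_n+\|u^n\|_1\le C,\qquad\Big\|f(u^n)-\sum_i\beta_iv^{n-i}\Big\|\le C\tau^{1/2}W_n.
\end{equation}
Interpolation between $X$ and $D(A)$ also gives, for admissible $n'\ge n$,
\begin{equation}\label{travel}
\|u^{n'}-u^n\|_V^2\le C\tau\sum_{j=n+1}^{n'}W_j.
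\end{equation}

Let $d=u^n-\phi^{n-1}=\tau v^n+\theta^{n-1}u^{n-1}$. Since $R^{n-1}=E(\phi^{n-1})$, \eqref{s2} and (H2) imply
\begin{align*}
|1-\xi^n|&\le|E(u^n)-E(\phi^{n-1})+\tau\K(u^n)|\le C\|d-\tau f(u^n)\|+C\|d\|\,\|d\|_V\\
&\le C\tau\Big\|v^n-\sum_i\beta_iv^{n-i}\Big\|+C\tau^{3/2}W_n.
\end{align*}
The first term on the last line is $O(\tau W_n)$, and it vanishes for $k=1$. Therefore
\begin{equation}\label{theta}
|\theta^n|\le C\tau^{\max(3,k+1)}W_n^2.
\end{equation}
This proves the last two conditions in \eqref{adm} for $j=n$.

\medskip\noindent\textbf{Step 2: limits of normalized increments.}
Let $\tau\to0$ along a sequence, and let $m\le n_1$ be admissible indices depending on $\tau$. We apply the Arzel\`a--Ascoli theorem to $u^n$, using \eqref{bounds} and \eqref{travel}, and Lemma \ref{linear} to $v^n/W_m$. Along a subsequence, $W_m\to a\ge0$, and whenever $m\le n\le n_1$ and $t_{n-m}\to t<\infty$,
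\[
u^n\to\psi(t)\text{ in }V;\qquad\text{and, if }t>0,\quad\frac{v^n}{W_m}\to w(t)\text{ in }V,\quad\frac{W_n}{W_m}\to\|w(t)\|.
\]
Here $\psi$ solves \eqref{pde}, and
\[
\psi'=aw,\qquad w'+Aw+g'(\psi)w=0.
\]
We call $(\psi,w)$ a \emph{limit issued from $m$}.

For $m=k$ we have $\psi=\phi$ and $a>0$. Since $\phi'(0)\ne0$, backward uniqueness shows that $\phi'$ never vanishes. Thus, for admissible $n$,
\begin{equation}\label{finite}
v^n\to\phi'(t)\ne0\text{ in }X\qquad\text{whenever }t_n\to t<\infty.
\end{equation}
The case $t=0$ needs a separate argument. For $y\in D(A)$, apply \eqref{duh} to $v^n-y$ and use \eqref{veq} and \eqref{growth}. This gives
\[
\|v^n-y\|\le C\max_{1\le j\le k}\|v^j-y\|+Ct_n^{1/2}+Ct_n\|Ay\|.
\]
Now let $\tau\to0$, and then $y\to f(\phi^0)$.

\medskip\noindent\textbf{Step 3: a lower bound for the increments.}
We claim that there is $c>0$ such that, for small $\tau$,
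\begin{equation}\label{doubling}
W_n\ge cW_{n-\ell}\qquad\text{for all admissible }n\ge k+\ell.
\end{equation}
Suppose instead that $W_{n_1}/W_{n_1-\ell}\to0$ along a sequence $\tau\to0$. Among the indices $n_1-\ell,n_1-2\ell,\dots$ that are at least $k$, let $m$ be the largest with $W_{m+\ell}\ge W_m/2$. If there is none, let $m$ be the smallest of them. Write
\[
n_1=m+J\ell,\qquad\omega_j=W_{m+j\ell},\qquad x_j=v^{m+j\ell}.
\]
Then $\omega_{j+1}\le\omega_j/2$ for $1\le j<J$.

Let $(\psi,w)$ be a limit issued from $m$. We have $w(1)\ne0$, by the choice of $m$ in the first case and by \eqref{finite} in the second. So $w$ never vanishes, and $\omega_J/\omega_{J-1}\to0$ forces $J\to\infty$. By \eqref{growth} and \eqref{travel},
\[
\|u^{n'}-u^n\|_V^2\le C2^{-t_{n-m}}\qquad(m\le n\le n'\le n_1).
\]
Hence $\psi(t)$ converges in $V$ to an equilibrium $\psi_*$. Moreover, $u^n\to\psi_*$ whenever $n\le n_1$ and $t_{n-m}\to\infty$. Put $L=A+g'(\psi_*)$ and $S=e^{-L}$.

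There is $\sigma$ for which $e^{\sigma j}\|w(j)\|$ is unbounded. Otherwise, by parabolic smoothing, $\|w(t)\|_V$ would decay faster than every exponential. If $a=0$, then $\psi\equiv\psi_*$ and Lemma \ref{decay} applies to $w(1+\cdot)$. If $a>0$, it applies to $\psi(t)-\psi_*=-a\int_t^\infty w$. In either case $w$ would vanish for large $t$, which is impossible.

The operator $S$ is compact, so we may enlarge $\sigma$ until the circle $|z|=e^{-\sigma}$ misses its spectrum. We obtain an invariant splitting $x=x^++x^-$ and an equivalent norm $|x|=\max(|x^+|,|x^-|)\ge\|x\|$ such that
\[
|Sx^+|\ge(e^{-\sigma}+2\eta)|x^+|,\qquad|Sx^-|\le(e^{-\sigma}-2\eta)|x^-|
\]
for some $\eta>0$. Let $\mathcal C$ be the open cone $\{|x^-|<|x^+|\}$. If $|x'-Sx|\le\eta|x|$, then
\begin{align}
x\in\mathcal C&\ \Longrightarrow\ x'\in\mathcal C\text{ and }|x'|>e^{-\sigma}|x|,\label{cone1}\\
x'\notin\mathcal C&\ \Longrightarrow\ |x'|\le e^{-\sigma}|x|.\label{cone2}
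\end{align}
Since $g'(\psi(t))\to g'(\psi_*)$, these implications apply to $x=w(j)$ and $x'=w(j+1)$ for large $j$. By \eqref{cone2} and the choice of $\sigma$, $w(j)\in\mathcal C$ for arbitrarily large $j$. By \eqref{cone1}, we then have $w(j)\in\mathcal C$ and $|w(j)|>e^{-\sigma}\|w(j-1)\|$ for all large $j$. So for each fixed large $j$ and all small $\tau$ in the sequence,
\begin{equation}\tag{$P_j$}
x_j\in\mathcal C,\qquad|x_j|>\tfrac12e^{-\sigma}\omega_{j-1}.
\end{equation}

There is $j_0$ such that, for small $\tau$, $(P_j)$ implies $(P_{j+1})$ whenever $j_0\le j<J$. If not, choose $\tau\to0$ and $j\to\infty$ for which the implication fails, and take a limit $(\tilde\psi,\tilde w)$ issued from $m+(j-1)\ell$. Then $\tilde\psi\equiv\psi_*$, so $\tilde w(2)=S\tilde w(1)$, and $\tilde w(1)\ne0$ by $(P_j)$. Eventually, therefore, $|x_{j+1}-Sx_j|\le\eta|x_j|$ and $\omega_j\le2\|x_j\|$. Now \eqref{cone1} gives $(P_{j+1})$, contrary to our choice.

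It follows that $(P_J)$ holds for small $\tau$. This contradicts $\omega_J/\omega_{J-1}\to0$ and proves \eqref{doubling}.

As a consequence, every sequence $\tau\to0$ with admissible indices $n$ has a subsequence along which
\begin{equation}\label{direction}
v^{n-i}/W_n\to y\quad(0\le i<k),\qquad f(u^n)/W_n\to y\qquad\text{in $X$, for some }y\ne0.
\end{equation}
If $t_n$ is bounded, use \eqref{finite} and $\|v^n\|\le W_n\le C$. Otherwise take a limit issued from $n-\ell$, for which $w(1)\ne0$ by \eqref{doubling}. The statement about $f$ follows from \eqref{bounds}.

\medskip\noindent\textbf{Step 4: the energy law.}
It suffices to prove \eqref{law} eventually along any sequence satisfying \eqref{direction}. Let now $d=\phi^n-\phi^{n-1}$. By \eqref{bounds} and \eqref{theta},
\[
f(\phi^n)/W_n\to y,\qquad d/(\tau W_n)\to y,\qquad\|d\|\,\|d\|_V\le C\tau^{3/2}W_n^2.
\]
The correction \eqref{s3} does not preserve $\Pi\phi^n$, and $\K$ does not control $\Pi\nabla E$, so we estimate $\Pi d$ separately. By \eqref{ueq}, $\sum_i\beta_i\Pi v^{j-i}=\Pi r^j$ for $j\ge k$, while $\Pi v^j=0$ for $j<k$. Hence \eqref{invert} gives
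\[
\|\Pi v^n\|\le C\tau^{3/2}\sum_{j\le n}\rho^{3(n-j)}W_j^2\le C\tau^{3/2}W_n^2,\qquad\text{so}\quad\|\Pi d\|\le C\tau^{5/2}W_n^2.
\]
Since $\Pi f=0$, we conclude that
\begin{align*}
E(\phi^n)-E(\phi^{n-1})+\tau\K(\phi^n)&=\big(\nabla E(\phi^n),d-\tau f(\phi^n)\big)+O(\|d\|\,\|d\|_V)\\
&=o(\tau)\,W_n\big(W_n+\|(I-\Pi)\nabla E(\phi^n)\|\big).
\end{align*}
On the other hand, $|y|_*>0$ and (H3) give, along the sequence,
\[
\K(\phi^n)\ge cW_n\big(W_n+\|(I-\Pi)\nabla E(\phi^n)\|\big)>0.
\]
This proves the inequality in \eqref{law}. In particular $E(\phi^n)<E(\phi^{n-1})=R^{n-1}$, so $\zeta^n=0$ and $R^n=E(\phi^n)$. The induction is closed.

\medskip\noindent\textbf{Step 5: boundedness and limit points.}
Choose $M>\sup_{[0,T]}\|\phi\|_V$; in the second case take $T=1$ and also $M>M_0$. Suppose that, along a sequence $\tau\to0$, there is a first index $n$ in the stated range with $\|u^n\|_V>M$. This index is admissible. If $t_n\to t\le T$ along a subsequence, Step 2 gives $u^n\to\phi(t)$, which is impossible. Otherwise we are in the second case, and $n-\ell\ge k$. A limit issued from $n-\ell$ has $E(\psi(0))\le E(\phi^0)$ by \eqref{law}, and $\|\psi(1)\|_V\ge M$. This contradicts (B).

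Finally, fix a small $\tau$ in the second case. The sequence $\phi^n$ is bounded in $D(A)$, hence precompact in $V$. Summing \eqref{law} gives $\K(\phi^n)\to0$, so $|f(\phi^n)|_*\to0$. If $\phi^{n_j}\to\psi_*$ in $V$, then $f(\phi^{n_j})\rightharpoonup f(\psi_*)$ in $X$. As $|\cdot|_*$ is weakly lower semicontinuous, $f(\psi_*)=0$.
\end{proof}

\begin{remark}
The dissipation factor $\gamma^n$ in \cite[Theorem 3.1]{ZS} is shown there to be nonnegative. In Cases 1--3 it equals $(R^{n-1}-E(\phi^n))/(\tau\K(\phi^n))$, so \eqref{law} says that $|\gamma^n-1|\le\varepsilon$. The proofs in this section and the next also apply if the exponent $k+1$ in \eqref{s3} is increased. This covers the exponent $3$ used for $k=1$ in the error analysis of \cite{ZS}.
\end{remark}

\section{Error estimate}

Uniform error bounds near exponentially stable solutions are classical \cite{HR,Larsson}. For the models considered here, mass conservation and translation invariance produce continua of equilibria. We therefore use the following notion from \cite{PSZ}. An equilibrium $\phi_*$, with linearization $L=A+g'(\phi_*)$, is \emph{normally stable} if:
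\begin{itemize}
\item the nearby equilibria form a $C^1$ manifold in $V$ whose tangent space at $\phi_*$ is $\ker L$;
\item the eigenvalue $0$ of $L$, if present, is semisimple, and all other eigenvalues have positive real part.
\end{itemize}
This includes isolated linearly stable equilibria.

\begin{thm}\label{error}
Let $1\le k\le6$. Assume \textup{(H1)--(H3)}, \eqref{start}, and $\|\phi^j-\phi(t_j)\|_V\le C\tau^k$ for $j<k$.
\begin{enumerate}
\item If $\phi\in H^{k+1}(0,T;X)\cap H^k(0,T;V)$, then for small $\tau$ and $t_n\le T$,
\begin{equation}\label{err}
\|u^n-\phi(t_n)\|_V+\|\phi^n-\phi(t_n)\|_V+|R^n-E(\phi(t_n))|\le C\tau^k.
\end{equation}
\item Suppose that this regularity holds for every finite $T$, that $g$ is $C^\infty$, and that $\phi(t)$ converges in $V$ to a normally stable equilibrium $\phi_*$. Then for each $\varepsilon\in(0,1)$ there are $\tau_0$ and $C$ such that \eqref{law} and \eqref{err} hold for all $\tau\le\tau_0$ and all $n\ge k$.
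\end{enumerate}
Condition \textup{(B)} is not needed.
\end{thm}

\begin{proof}
Let $e^n=u^n-\phi(t_n)$. By \eqref{law} and \eqref{theta}, it suffices to bound $\|e^n\|_V$.

\medskip\noindent\textbf{Step 1: bounded intervals.}
We have
\begin{equation}\label{eeq}
De^n+Ae^n+g(\hat u^n)-g(\hat\phi(t_n))=r^n-d^n,
\end{equation}
where $\hat\phi(t_n)$ is the extrapolation of the exact values and $d^n=D\phi(t_n)-\phi'(t_n)+g(\hat\phi(t_n))-g(\phi(t_n))$. Theorem \ref{main}, \eqref{theta} and Taylor's formula give
\[
\|r^n\|\le C\tau^kW_n^2,\qquad\tau\|d^n\|^2\le C\tau^{2k}\int_{t_{n-k}}^{t_n}\big(\|\phi^{(k+1)}\|^2+\|\phi^{(k)}\|_V^2\big)\,dt.
\]
The difference of the $g$ terms in \eqref{eeq} is a uniformly bounded operator $V\to X$ applied to $\hat e^n$. The first assertion follows from \eqref{stable}.

\medskip\noindent\textbf{Step 2: exponential decay of the increments.}
Let $P$ be the spectral projection onto $\ker L$. Then $PL=0$, and $e^{-tL}(I-P)$ decays exponentially. For $\psi\in D(A)$ close to $\phi_*$ in $V$,
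\begin{equation}\label{Pf}
\|Pf(\psi)\|\le C\|\psi-\phi_*\|_V\|f(\psi)\|.
\end{equation}
Indeed, the inverse function theorem gives an equilibrium $\chi$ with $P\chi=P\psi$ and $\|\chi-\phi_*\|_V\le C\|\psi-\phi_*\|_V$. Then
\[
f(\psi)=-L(\psi-\chi)+O(\|\psi-\phi_*\|_V\|\psi-\chi\|_V).
\]
Since $L$ is invertible on $\ker P$, we get $\|\psi-\chi\|_V\le C\|f(\psi)\|$. Applying $P$ gives \eqref{Pf}.

Take $M>1+\sup_t\|\phi(t)\|_V$, and let $C_1$ be the constant in \eqref{growth} for $T=1$. Fix an integer $J\ge2$ with $C_1\|e^{-(J-1)L}(I-P)\|\le1/4$. There is $\eta\in(0,1)$ such that, for small $\tau$ and $m\ge k$,
\begin{equation}\label{half}
\|u^m-\phi_*\|_V\le\eta,\quad m+J\ell\text{ admissible}\quad\Longrightarrow\quad W_{m+J\ell}\le W_m/2.
\end{equation}
Otherwise we obtain a limit issued from $m$ with $\psi\equiv\phi_*$, $\|w(1)\|\le C_1$ and $\|w(J)\|\ge1/2$. By \eqref{bounds}, $w(1)=\lim f(u^{m+\ell})/W_m$, so $Pw(1)=0$ by \eqref{Pf}. This contradicts the choice of $J$.

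The flow $\Phi(s,\psi)$ of \eqref{pde} is smooth in $(s,\psi)$ near $(1,\phi_*)$, with values in $V$ \cite[Section 3.4]{Henry}. Its $s$-derivatives vanish at $\phi_*$. Hence, for large $t$,
\begin{equation}\label{deriv}
\|\phi^{(j)}(t+1)\|_V\le C\|\phi(t)-\phi_*\|_V,\qquad1\le j\le k+1.
\end{equation}
We can thus fix $T_0$ for which $\|\phi(T_0)-\phi_*\|_V$ and $\|\phi'(T_0)\|$ are as small as we wish. For $m=\lfloor T_0/\tau\rfloor$ and small $\tau$, so are $\|u^m-\phi_*\|_V$ and $W_m$.

As long as $u^m,\dots,u^{n-1}$ lie in the $\eta$-ball about $\phi_*$, the index $n$ is admissible. Then \eqref{half} and \eqref{growth} give $W_j\le CW_me^{-2bt_{j-m}}$ for $m\le j\le n$, with $C$ and $b>0$ independent of $T_0$. By \eqref{travel}, $\|u^n-u^m\|_V\le CW_m^{1/2}$, so $u^n$ lies in the ball as well. Thus every $n$ is admissible, \eqref{law} always holds, and
\begin{equation}\label{tail}
W_n\le Ce^{-2bt_n},\qquad\sup_{n'\ge n}\|u^{n'}-u^n\|_V\le Ce^{-bt_n},\qquad\|\phi(t)-\phi_*\|_V\le Ce^{-bt}.
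\end{equation}
The last bound follows from the second as $\tau\to0$. With \eqref{deriv}, we also get $\|r^n-d^n\|\le C\tau^ke^{-bt_n}$ for large $t_n$.

\medskip\noindent\textbf{Step 3: the uniform estimate.}
Let $B=g'(\phi_*)$, let $m=\lfloor T/\tau\rfloor$ with $T$ large, and put $Y_n=\max_{j\le n}\|e^j\|_V$. For $n>m$, \eqref{eeq} becomes
\[
De^n+Ae^n+B\hat e^n=h^n,\qquad\|h^n\|\le C(e^{-bt_n}+Y_{n-1})Y_{n-1}+C\tau^ke^{-bt_n}.
\]
Applying $P$ gives $DPe^n=PB(e^n-\hat e^n)+Ph^n$. The term $e^n-\hat e^n$ is a backward difference, so it telescopes under summation. By \eqref{invert},
\[
\|Pe^n\|\le C\Big(Y_m+\tau Y_n+\tau\sum_{j=m+1}^n\|h^j\|\Big).
\]
Next we write
\[
De^n+Ae^n+(B+P)\hat e^n=P\hat e^n+h^n.
\]
The semigroup $e^{-t(L+P)}$ decays exponentially. By the last assertion of Lemma \ref{linear}, there is $J'$ such that, for small $\tau$, the homogeneous recurrence halves the largest $V$-norm of $k$ consecutive values in $J'\ell$ steps. Applying \eqref{stable} on successive blocks of this length gives $Y_n\le C(Y_m+\max_{m<j\le n}\|P\hat e^j+h^j\|)$. We combine the two estimates and absorb $\tau Y_n$:
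\[
Y_n\le C(Y_m+\tau^k)+C\big(e^{-bT}+(1+t_n)Y_{n-1}\big)Y_{n-1},
\]
with $C$ independent of $T$, $n$ and $\tau$.

Fix $T$ with $Ce^{-bT}\le1/4$. By Step 1, $Y_m=O(\tau^k)$. Since $\tau^k|\log\tau|\to0$, induction gives $Y_n\le C'\tau^k$ for $t_n\le1+(k/b)|\log\tau|$. After time $(k/b)|\log\tau|$, both the numerical and the exact solution move by at most $C\tau^k$, by \eqref{tail}. This proves \eqref{err} for all $n$.
\end{proof}

\section{Application to phase-field and fluid models}

Let $\Omega$ be a torus, or a smooth bounded domain with homogeneous Neumann conditions, of dimension $d\le3$. Let $\lambda>0$, and let $F\in C^\infty(\mathbb R)$ be bounded below. Put
\[
E_0(\phi)=C_0+\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac\lambda2\phi^2+F(\phi)\Big)dx,\qquad\mu=-\Delta\phi+\lambda\phi+F'(\phi),
\]
with $C_0$ chosen so that $E_0\ge1$. We consider the Allen--Cahn equation $\phi_t=-\mu$ and the Cahn--Hilliard equation $\phi_t=\Delta\mu$, both with $E=E_0$. On a torus with $d=2,3$, we also consider the Cahn--Hilliard--Navier--Stokes system
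\begin{equation}\label{chns}
\phi_t+\mathbf u\cdot\nabla\phi=\Delta\mu,\qquad\mathbf u_t-\nu\Delta\mathbf u+\mathbb P(\mathbf u\cdot\nabla\mathbf u+\Delta\phi\nabla\phi)=0,
\end{equation}
with $E=E_0+\frac12\|\mathbf u\|_{L^2}^2$. Here $\nu>0$, $\mathbb P$ is the Leray projection, and $\mathbf u$ is solenoidal with mean zero, which we indicate by a subscript $\sigma$. In each case $g$ consists of the terms not contained in the operator $A$ below, and $V$ includes the Neumann condition where applicable.
\begin{center}
\begin{tabular}{llll}
\hline
&$A$&$X$&$V$\\\hline
Allen--Cahn&$-\Delta+\lambda$&$H^1$&$H^2$\\
Cahn--Hilliard&$\Delta^2-\lambda\Delta$&$L^2$&$H^2$\\
System \eqref{chns}&$(\Delta^2-\lambda\Delta,\,-\nu\Delta)$&$H^1\times H^1_\sigma$&$H^3\times H^2_\sigma$\\\hline
\end{tabular}
\end{center}

\begin{thm}
These three systems satisfy \textup{(H1)--(H3)} with $g\in C^\infty$. Condition \textup{(B)}, and hence \eqref{law} for small $\tau$ and all $n\ge k$, holds for every nonstationary datum in $D(A)$ in the following cases:
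\begin{enumerate}
\item for the Allen--Cahn and Cahn--Hilliard equations, if $F''$ is bounded below, or if $|F''(x)|\le C(1+|x|^q)$ for some $q>0$, with $q<4$ when $d=3$;
\item for \eqref{chns}, if $d=2$ and $F$ is a quartic polynomial.
\end{enumerate}
\end{thm}

\begin{proof}
In this proof, unmarked norms and inner products are those of $L^2$. Weyl's law and the Sobolev product estimates give (H1), (H2) and the smoothness of $g$.

For Allen--Cahn, $\K=\|\mu\|^2$, and we take $\Pi=0$ and $|\cdot|_*=\|\cdot\|$. For the other two systems, $\K=\|\nabla\mu\|^2$ and $\K=\|\nabla\mu\|^2+\nu\|\nabla\mathbf u\|^2$ respectively. We let $\Pi$ take the mean of $\phi$, and let $|\cdot|_*$ be the norm dual to $H^1$. In all cases $|f|_*$ and $\|(I-\Pi)\nabla E\|_X$ are at most $C\K^{1/2}$ on bounded sets. This follows from Poincar\'e's inequality and, for \eqref{chns}, from $\mathbb P(\Delta\phi\nabla\phi)=\mathbb P(\phi\nabla\mu)$. So (H3) holds.

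We turn to (B). Solutions are smooth for $t>0$. The energy law bounds $\|\phi\|_{H^1}$, $\|\mathbf u\|$ and $\int\K\,dt$. Under either hypothesis in the first case, H\"older's inequality and subcritical Sobolev interpolation give
\[
(F''(\phi)w,w)\ge-\epsilon\|\nabla w\|^2-C_\epsilon\|w\|^2\qquad\text{for every }\epsilon>0.
\]
Testing the definition of $\mu$ with $-\Delta\phi$ then gives $\|\phi\|_{H^2}^2\le C(1+\K)$. For both equations,
\[
\frac12\frac{d\K}{dt}=-\|\nabla\phi_t\|^2-\lambda\|\phi_t\|^2-(F''(\phi)\phi_t,\phi_t)\le C\K,
\]
where for Cahn--Hilliard we used $\|\phi_t\|^2\le\K^{1/2}\|\nabla\phi_t\|$. Thus $\K\le C(1+1/t)$, which gives global existence and (B).

In the second case the same elliptic estimate holds. Since $\|F''(\phi)\nabla\phi\|\le C\|\phi\|_{H^2}$, it improves to $\|\phi\|_{H^3}^2\le C(1+\K)$. Test \eqref{chns} with $(\Delta^2\phi,-\Delta\mathbf u)$, and recall that $(\mathbf u\cdot\nabla\mathbf u,\Delta\mathbf u)=0$ on a two-dimensional torus. For $Y=1+\|\Delta\phi\|^2+\|\nabla\mathbf u\|^2$ we get
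\[
Y'\le C\big(\|\Delta F'(\phi)\|^2+\|\mathbf u\cdot\nabla\phi\|^2+\|\Delta\phi\nabla\phi\|^2\big)\le C\|\phi\|_{H^3}^2Y\le C(1+\K)Y.
\]
As $Y\le C(1+\K)$, the uniform Gronwall lemma bounds $Y$ away from $t=0$ in terms of the initial energy. The first component of $g$ is then bounded in $L^2$, so semigroup smoothing bounds $\phi$ in $H^{7/2}$. The second is bounded in $H^{-1/4}$, which bounds $\mathbf u$ in $H^{3/2}$. It is therefore bounded in $H^{1/2}$, which bounds $\mathbf u$ in $H^2$. This gives global existence and (B).
\end{proof}

For the first two equations, \eqref{err} is an $H^2$ estimate, as in \cite[Theorems 4.3 and 4.4]{ZS}. For smooth $F$, the regularity assumed there implies the regularity assumed in Theorem \ref{error}; for Allen--Cahn, this follows by differentiating the equation in time. Theorem \ref{error} needs no growth condition on $F$.

\section{Counterexamples and discussions}

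The natural strengthening of Theorem \ref{main} would be $R^n=E(\phi^n)$ for every step size, or for every system whose dissipation is positive away from equilibria. The first two examples disprove these statements. The third shows that Theorem \ref{error} depends on the relaxation. All three use exact starting values.

\medskip\noindent\textbf{Example 1. The step restriction is necessary.}
Take $X=\mathbb R$, $A=\lambda>0$, $g(\phi)=3\lambda\phi$ and $E=1+\phi^2/2$. All hypotheses of Theorem \ref{main} on the system hold. By \eqref{s1}, the ratio $u^k/\phi^0$ is independent of $\phi^0$ and tends to $3(-1)^k$ as $\tau\lambda\to\infty$. For fixed $\tau$, we have $\theta^k\to0$ as $\phi^0\to0$. Hence $E(\phi^k)>E(\phi^0)\ge R^k$ for large steps and small data.

Now let $g=0$ and $k\ge2$. As $\tau\lambda\to\infty$, we have $u^k/\phi^0\sim-\delta_k/(\tau\lambda)$, whereas $\phi^{k-1}/\phi^0=e^{-(k-1)\tau\lambda}$. Apply this to a high eigenfunction of the heat equation. For \emph{every} $\tau>0$, we obtain arbitrarily small smooth data with $E(\phi^k)>E(\phi^{k-1})$. Thus $\tau_0$ cannot depend only on an upper bound for a norm of the datum.

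\medskip\noindent\textbf{Example 2. Positivity of $\K$ does not suffice.}
On $\mathbb R^2$ consider $x'=-x$, $y'=x$ with datum $(1,0)$, where $A=\operatorname{diag}(1,0)$ and $g(x,y)=(0,-x)$. Let
\[
E=1+x^2+(x+y-c)^2,\qquad c=1+(-1)^k.
\]
Then (H1), (H2) and (B) hold, and $\K=2x^2$ is positive away from the equilibria. We claim that for each $k\le6$ and every sufficiently small $\tau$ there is $n$ with $R^n<E(\phi^n)$.

Suppose, along a sequence $\tau\to0$, that $R^n=E(\phi^n)$ for all $n$. Then $E(\phi^n)$ is nonincreasing, so $\phi^n$ is bounded. By Step 1 of the proof of Theorem \ref{main}, every $n$ is admissible for a suitable $M$. Write $u^n=(x^n,y^n)$ and $s^n=x^n+y^n$. By \eqref{direction}, uniformly in $n$ as $\tau\to0$,
\[
W_n\le C|x^n|,\qquad x^{n-1}=(1+\tau+o(\tau))x^n,\qquad s^n-s^{n-1}=o(\tau)x^n.
\]
So $x^n$ decreases geometrically to $0$, and $s^n-c$ has the sign $(-1)^{k+1}$.

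Fix a small $\tau$ and let $n\to\infty$. By \eqref{ueq},
\[
Dx^n+x^n=O((x^n)^2),\qquad Ds^n=\hat x^n-x^n+O((x^n)^2).
\]
Any limit of the sequences $(x^{n+j}/x^n)_{j\in\mathbb Z}$ solves $Dx+x=0$ and has consecutive ratios close to $1$. It has no parasitic component, since that would grow too fast as $j\to-\infty$. Hence $x^{n-1}/x^n\to z$, where $z>1$ is the root of $\delta(z)+\tau$ near $1$. Convolving the second equation with the coefficients of $1/\beta$ gives
\[
\frac{s^n-s^{n-1}}{\tau x^n}\to-\frac{(1-z)^k}{\beta(z)},
\]
which also has the sign $(-1)^{k+1}$. By \eqref{theta}, for large $n$,
\[
E(\phi^n)-E(\phi^{n-1})=2(s^n-c)(s^n-s^{n-1})+O((x^n)^2)>0,
\]
a contradiction.

\medskip\noindent\textbf{Example 3. Without relaxation the estimate is not uniform.}
Consider the periodic Cahn--Hilliard equation with quartic $F$ and a smooth nonstationary datum of mean $m_0\ne0$. Apply the unrelaxed GSAV scheme with $2\le k\le5$. Huang and Shen \cite{HS} prove that $u^n$ and $\phi^n$ have $H^2$ errors at most $C_T\tau^k$ for $t_n\le T$ and small $\tau$. We show that necessarily $C_T\ge cT$ for large $T$.

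Their estimate gives $\theta^n=O(\tau^k)$, so $\|Ae^n\|=O(\tau^{k-1})$ by \eqref{eeq}. By interpolation, $\|e^n\|_{H^3}=O(\tau^{k-1/2})=o(\tau)$. With $a(t)=\K(\phi(t))/E(\phi(t))$, \eqref{s2} therefore gives
\[
\log R^n-\log R^{n-1}=-\log\big(1+\tau a(t_n)\big)+o(\tau^2),
\]
uniformly for $t_n\le T$. Comparison with $(\log E(\phi))'=-a$ yields
\[
\xi^n=1+\tau b(t_n)+o(\tau),\qquad b(t)=\frac12\Big(a(0)-a(t)+\int_0^ta^2\,ds\Big).
\]
Take the mean in \eqref{ueq} and use $\sum_{i\ge1}\delta_i=-\delta_0$. We find $D\Pi u^n=(-1)^k\delta_0m_0\tau^kb(t_n)^{k+1}+o(\tau^k)$. Summation and \eqref{invert} give
\[
\tau^{-k}(\Pi\phi^n-m_0)\to(-1)^k\delta_0m_0\int_0^Tb(t)^{k+1}\,dt\qquad\text{as }\tau\to0,\ t_n\to T.
\]
Since $\K$ is integrable and $d\K/dt\le C\K$, we have $a(t)\to0$, and $b(t)$ has a positive limit. The normalized mass error thus grows linearly in $T$, as claimed.

This applies in particular to data close to a constant $m_0\ne0$ with $\lambda+F''(m_0)>0$. Such solutions converge to $m_0$, which is normally stable. For the same data, Theorem \ref{error} shows that the relaxed scheme has error at most $C\tau^k$ for all time.

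\medskip
To summarize, for nondegenerate dissipation and small steps, relaxation makes the auxiliary variable equal to the true energy at every step. The correction then decays together with the speed of the solution, and the accuracy near stable equilibria becomes uniform in time.

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, Properties of solutions of ordinary differential equations in Banach space, Comm. Pure Appl. Math. 16 (1963), 121--239.
\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, Arch. Rational Mech. Anal. 50 (1973), 10--25.
\bibitem{CWZ} R. Chen, T. Wang and X. Zhao, Improved scalar auxiliary variable schemes for original energy stability of gradient flows, arXiv:2405.03403.
\bibitem{CLS} Q. Cheng, C. Liu and J. Shen, A new Lagrange multiplier approach for gradient flows, Comput. Methods Appl. Mech. Engrg. 367 (2020), 113070.
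\bibitem{DS} N. Dunford and J. T. Schwartz, Linear Operators, Part II, Interscience, 1963.
\bibitem{Eyre} D. J. Eyre, Unconditionally gradient stable time marching the Cahn--Hilliard equation, Mater. Res. Soc. Symp. Proc. 529 (1998), 39--46.
\bibitem{GGH} M. Ghisi, M. Gobbino and A. Haraux, A description of all possible decay rates for solutions of some semilinear parabolic equations, arXiv:1402.5355.
\bibitem{HJ} A. Haraux and M. A. Jendoubi, The Convergence Problem for Dissipative Autonomous Systems, Springer, 2015.
\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HR} J. G. Heywood and R. Rannacher, Finite element approximation of the nonstationary Navier--Stokes problem, Part II, SIAM J. Numer. Anal. 23 (1986), 750--777.
\bibitem{HS} F. Huang and J. Shen, Implicit-explicit BDF$k$ SAV schemes for general dissipative systems and their error analysis, arXiv:2103.06344.
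\bibitem{HSY} F. Huang, J. Shen and Z. Yang, A highly efficient and accurate new scalar auxiliary variable approach for gradient flows, SIAM J. Sci. Comput. 42 (2020), A2514--A2536.
\bibitem{JZZ} M. Jiang, Z. Zhang and J. Zhao, Improving the accuracy and consistency of the scalar auxiliary variable (SAV) method with relaxation, J. Comput. Phys. 456 (2022), 110954.
\bibitem{Larsson} S. Larsson, The long-time behavior of finite-element approximations of solutions to semilinear parabolic problems, SIAM J. Numer. Anal. 26 (1989), 348--365.
\bibitem{Levin} B. Ya. Levin, Distribution of Zeros of Entire Functions, Amer. Math. Soc., 1964.
\bibitem{LZL} Z. Liu, Y. Zhang and X. Li, A novel energy-optimal scalar auxiliary variable (EOP-SAV) approach for gradient flows, arXiv:2304.11288.
\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, J. Differential Equations 246 (2009), 3902--3931.
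\bibitem{QWWX} C. Quan, H. Wang, X. Wang and C. Xu, Energy dissipation analysis of implicit-explicit linear multistep methods for gradient flows using general multipliers, arXiv:2606.22290.
\bibitem{SXY} J. Shen, J. Xu and J. Yang, The scalar auxiliary variable (SAV) approach for gradient flows, J. Comput. Phys. 353 (2018), 407--416.
\bibitem{SY} J. Shen and X. Yang, Numerical approximations of Allen--Cahn and Cahn--Hilliard equations, Discrete Contin. Dyn. Syst. 28 (2010), 1669--1691.
\bibitem{Thomee} V. Thom\'ee, Galerkin Finite Element Methods for Parabolic Problems, 2nd ed., Springer, 2006.
\bibitem{ZS} Y. Zhang and J. Shen, A generalized SAV approach with relaxation for dissipative systems, arXiv:2201.12587.
\end{thebibliography}

\end{document}
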